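\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pq}{\Delta_{(1,q)}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title[A Short Proof of Ehrhart Unimodality]{A Short Proof of Ehrhart Unimodality for IDP Reflexive Simplices Supported on Two Integers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Braun, Davis, and Solus proved that a reflexive simplex $\Pq$ with the integer decomposition property has a unimodal $h^\ast$-polynomial whenever $q$ has two distinct entries.
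We give a short proof of this theorem directly from the definitions.
The proof treats the two entries symmetrically and needs no classification of the simplices involved.
If the entries occur $m$ and $x$ times, a single congruence shows that $h^\ast_k=1+\gamma\min\{k,\,m+x-k,\,m,\,x\}$ for an explicit positive integer $\gamma$.
\end{abstract}

\maketitle

\section{Introduction}

A sequence $a_0,\ldots,a_n$, or the polynomial with these coefficients, is \emph{unimodal} if $a_0\leq\cdots\leq a_j\geq\cdots\geq a_n$ for some $j$.
In Ehrhart theory this property is studied for the \emph{$h^\ast$-polynomial} $h^\ast(P;z)=h_0^\ast+h_1^\ast z+\cdots+h_n^\ast z^n$ of an $n$-dimensional lattice polytope $P\subset\R^n$, which is defined by
\[
\sum_{t\geq 0}|tP\cap\Z^n|\,z^t=\frac{h^\ast(P;z)}{(1-z)^{n+1}}\,.
\]
Two geometric conditions on $P$ are central to the subject.

\begin{definition}
The polytope $P$ is \emph{reflexive} if the origin is an interior point of $P$ and every facet lies on a hyperplane $\{y:\langle w,y\rangle=1\}$ with $w\in\Z^n$.
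It has the \emph{integer decomposition property}, or \emph{is IDP}, if for each integer $t\geq1$ every lattice point of $tP$ is a sum of $t$ lattice points of $P$.
\end{definition}

Musta\c{t}\u{a} and Payne~\cite{MustataPayne} showed that reflexivity alone does not force $h^\ast(P;z)$ to be unimodal.
Payne~\cite{Payne} then found counterexamples among the simplices
\[
\Pq:=\conv\{e_1,\ldots,e_n,-q\},\qquad q=(q_1,\ldots,q_n)\in\Z_{>0}^n\,.
\]
In his main family, $q$ is \emph{supported on two integers}.
This means that it consists of $m\geq1$ copies of an integer $r$ and $x\geq1$ copies of a different integer $s$, and we then write $q=(r^m,s^x)$.
These simplices were thus a natural test for the conjecture, usually attributed to Ohsugi and Hibi~\cite{OhsugiHibi}, that unimodality holds once IDP is assumed as well.
The main theorem of Braun, Davis, and Solus~\cite[Theorem~4.2]{BDS} confirms the conjecture for every reflexive IDP $\Pq$ supported on two integers.

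Three routes to this theorem are known to us.
The original proof sorts the relevant vectors $q$ into two families.
One is handled with affine free sums, and the other by regrouping a sum of floor functions over three nested indices and comparing coefficients in two further cases.
Second, starting from the same classification, Braun and Hanely~\cite{BraunHanely} used Gr\"obner bases to construct regular unimodular triangulations, so that unimodality follows from work of Bruns and R\"omer~\cite{BrunsRomer} and ultimately from the $g$-theorem.
Third, the conjecture is now a theorem for all reflexive IDP polytopes, by work of Adiprasito, Papadakis, Petrotou, and Steinmeyer~\cite{APPS,APP}; see also~\cite[Corollary~6.3]{AKOPP} and~\cite{HibiMiyashita}.
Those proofs go through Lefschetz properties of generic Artinian reductions in characteristic two.

The purpose of this note is to give a short elementary proof that relies on none of these results.
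We count lattice points according to the fractional part of one coordinate.
Each nonzero fractional part that occurs has the form $c/s$ or $c/r$, and it contributes a geometric series to $h^\ast(\Pq;z)$.
Under IDP, the series for $c/s$ starts in the degree between $1$ and $m$ that is congruent to $c$ modulo $m$, and symmetrically for $c/r$.
Adding up gives a formula for $h_k^\ast$ from which unimodality can be read off.

The ingredients have precedents, although we prove everything that we use.
Lemma~\ref{lem:hstar} is a special case of the formula of Betke and McMullen~\cite{BetkeMcMullen} in its version for reflexive polytopes~\cite[Theorem~1.3]{MustataPayne}, which is how Payne computed his examples~\cite[Section~4]{Payne}; related counts of lattice points by height appear in~\cite{Douai,Stapledon}.
Deducing unimodality from that formula is the strategy of Schepers and Van Langenhoven~\cite[Section~4]{SVL}.
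Lemma~\ref{lem:idp} is the necessary condition of~\cite[Corollary~2.4]{BDS}.
The starting degrees just described are also computed in the proof of~\cite[Theorem~4.1]{BDS}, after the classification and for the purpose of verifying IDP.
Our contribution is to observe that they follow from one congruence, with no classification, and that they already determine the $h^\ast$-polynomial.

Section~\ref{sec:general} contains the two lemmas, which hold for every reflexive $\Pq$.
In Section~\ref{sec:two} we prove the theorem and then, as a supplement, recover the classification.
Section~\ref{sec:future} closes with a question about larger supports.

\section{Ehrhart Theory and IDP for the Simplices $\Pq$}
\label{sec:general}

\subsection{Coordinates for $\Pq$}

Set $q_0:=1$ and $N:=q_0+q_1+\cdots+q_n$, and name the vertices $v_0:=-q$ and $v_i:=e_i$ for $1\leq i\leq n$.
The origin is an interior point because $\sum_{i=0}^nq_iv_i=0$.
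The facet opposite $v_0$ has equation $\sum_iy_i=1$, and for $j\geq1$ the facet opposite $v_j$ has equation $\sum_iy_i-(N/q_j)y_j=1$.
This gives the well-known criterion~\cite{Conrads} that $\Pq$ is reflexive exactly when every $q_j$ divides $N$.

We call $\mu=(\mu_0,\ldots,\mu_n)\in\R^{n+1}$ a \emph{representation} of the point $u=\sum_{i=0}^n\mu_iv_i$.
The $i$-th coordinate of $u$ is $\mu_i-q_i\mu_0$, so
\begin{equation}
\label{eqn:lattice}
u\in\Z^n\quad\Longleftrightarrow\quad \mu_i\equiv q_i\mu_0 \pmod 1\ \text{ for all } i\,.
\end{equation}
For the same reason, the representations of a given $u\in\R^n$ form a line in the direction $(q_0,\ldots,q_n)$.
Exactly one of them, which we denote by $\mu(u)$, has smallest entry $0$.
The other nonnegative representations are obtained from $\mu(u)$ by adding a positive multiple of $(q_0,\ldots,q_n)$.
Define the \emph{height} $\hgt(u)$ to be the sum of the entries of $\mu(u)$.
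Since $t\Pq$ consists of the points having a nonnegative representation with sum $t$, we have
\begin{equation}
\label{eqn:height}
u\in t\Pq\quad\Longleftrightarrow\quad\hgt(u)\leq t\,.
\end{equation}

Write $\{y\}$ for the fractional part of $y$.
For $\theta\in[0,1)$, let
\[
f(\theta):=\bigl(\theta,\{q_1\theta\},\ldots,\{q_n\theta\}\bigr)\,.
\]
By~\eqref{eqn:lattice}, this vector represents a lattice point.
Let $a(\theta)$ be the sum of its entries, let $d(\theta)$ be the number of its zero entries, and let $\Theta$ be the finite set of $\theta$ with $d(\theta)>0$.
If $\Pq$ is reflexive, then $a(\theta)$ is an integer for every $\theta\in\Theta$.
Indeed, some $q_j\theta$ is an integer and $q_j\mid N$, so $a(\theta)\equiv N\theta\equiv0\pmod 1$.

\subsection{The $h^\ast$-polynomial of $\Pq$}

We abbreviate $[d]_z:=1+z+\cdots+z^{d-1}$.

\begin{lemma}
\label{lem:hstar}
If $\Pq$ is reflexive, then
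\[
h^\ast(\Pq;z)=\sum_{\theta\in\Theta}z^{a(\theta)}\,[d(\theta)]_z\,.
\]
\end{lemma}

\begin{proof}
Split each entry of $\mu(u)$ into its fractional and integer parts.
By~\eqref{eqn:lattice}, writing $\mu(u)=f(\theta)+k$ matches the points $u\in\Z^n$ bijectively with the pairs $(\theta,k)\in\Theta\times\Z_{\geq0}^{n+1}$ such that $k$ vanishes in at least one of the $d(\theta)$ positions where $f(\theta)$ does.
In particular, $\hgt(u)=a(\theta)+\sum_ik_i$ is an integer.
Counting all $k$, subtracting those that are positive in all $d(\theta)$ positions, and using~\eqref{eqn:height}, we get
\[
\sum_{t\geq0}|t\Pq\cap\Z^n|\,z^t=\sum_{u\in\Z^n}\frac{z^{\hgt(u)}}{1-z}
=\sum_{\theta\in\Theta}\frac{z^{a(\theta)}}{1-z}\cdot\frac{1-z^{d(\theta)}}{(1-z)^{n+1}}\,.\qedhere
\]
\end{proof}

\subsection{A consequence of the integer decomposition property}

We will need IDP at only one lattice point for each value of $q_j$.

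\begin{lemma}
\label{lem:idp}
If $\Pq$ is reflexive and IDP, then $a(1/q_j)=1$ whenever $q_j>1$.
\end{lemma}

\begin{proof}
Let $u$ be the lattice point with $\mu(u)=f(1/q_j)$.
Its height is the positive integer $t=a(1/q_j)$, so $u$ is a sum of $t$ lattice points of $\Pq$.
Their barycentric coordinate vectors add up to a nonnegative representation of $u$ with sum $\hgt(u)$, which can only be $f(1/q_j)$.
Choose one of these vectors, $\lambda$, with $\lambda_0>0$.
Since $0\leq\lambda\leq f(1/q_j)$ entrywise, we have $\lambda_0\leq1/q_j$ and $\lambda_j=0$.
By~\eqref{eqn:lattice}, $q_j\lambda_0$ is an integer, so $\lambda_0=1/q_j$.
Applying~\eqref{eqn:lattice} to the other entries, all of which lie in $[0,1)$, gives $\lambda=f(1/q_j)$.
The entries of $\lambda$ sum to $1$, so $a(1/q_j)=1$.
\end{proof}

\section{$q$-Vectors With Two Distinct Entries}
\label{sec:two}

We can now prove~\cite[Theorem~4.2]{BDS}, together with an explicit formula.
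No ordering of $r$ and $s$ is assumed.

\begin{theorem}
\label{thm:main}
Let $q=(r^m,s^x)$ and $n=m+x$.
If $\Pq$ is reflexive and IDP, then for $0\leq k\leq n$,
\[
h_k^\ast=1+\gamma\min\{k,\,n-k,\,m,\,x\},\qquad\text{where }\ \gamma:=\frac{s-1}{m}+\frac{r-1}{x}\,.
\]
In particular, $h^\ast(\Pq;z)$ is unimodal.
\end{theorem}

\begin{proof}
Both $r$ and $s$ divide $N=1+mr+xs$, so they are coprime.
Hence $\Theta$ is the disjoint union of $\{0\}$, the fractions $c/s$ with $0<c<s$, and the fractions $c/r$ with $0<c<r$.
On these three sets $d(\theta)$ equals $n+1$, $x$, and $m$, respectively.
By Lemma~\ref{lem:hstar},
\begin{equation}
\label{eqn:three}
h^\ast(\Pq;z)=[n+1]_z+[x]_z\sum_{c=1}^{s-1}z^{a(c/s)}+[m]_z\sum_{c=1}^{r-1}z^{a(c/r)}\,.
\end{equation}

We claim that $\sum_{c=1}^{s-1}z^{a(c/s)}=\frac{s-1}{m}\,z\,[m]_z$.
Both sides vanish if $s=1$, so let $s>1$.
For $0<c<s$ we have $a(c/s)=c/s+m\{cr/s\}$.
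This number lies strictly between $0$ and $m+1$, and it differs from $c\cdot a(1/s)$ by $m$ times the integer $\{cr/s\}-c\{r/s\}$.
Since $a(1/s)=1$ by Lemma~\ref{lem:idp}, we conclude that
\begin{equation}
\label{eqn:key}
a(c/s)\in\{1,\ldots,m\}\qquad\text{and}\qquad a(c/s)\equiv c\pmod m\,.
\end{equation}
Moreover, the equation $a(1/s)=1$ says that $s-1=m\,(r\bmod s)$, so $m$ divides $s-1$.
Thus, as $c$ runs from $1$ to $s-1$, the exponent $a(c/s)$ runs through $1,\ldots,m$ exactly $(s-1)/m$ times.
This proves the claim.

Exchanging $(r,m)$ with $(s,x)$ evaluates the other sum in~\eqref{eqn:three}, and therefore
\[
h^\ast(\Pq;z)=[n+1]_z+\gamma\,z\,[m]_z\,[x]_z\,.
\]
For $0\leq k\leq n$, the coefficient of $z^k$ in $z[m]_z[x]_z$ is $\min\{k,n-k,m,x\}$.
This weakly increases for $k\leq n/2$ and weakly decreases for $k\geq n/2$.
\end{proof}

\begin{example}
Let $q=(3,3,7,7)$, so that $m=x=2$.
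The values $a(c/7)$ are $1,2,1,2,1,2$ and the values $a(c/3)$ are $1,2$.
Here $\gamma=4$, and the $h^\ast$-vector is $(1,5,9,5,1)$.
For Payne's vector $q=(1,1,1,1,1,3)$, on the other hand, $a(1/3)=2$ and $a(2/3)=4$.
Lemma~\ref{lem:idp} shows that this simplex is not IDP, and Lemma~\ref{lem:hstar} gives the $h^\ast$-vector $(1,1,2,1,2,1,1)$.
\end{example}

\begin{remark}
The sequence in Theorem~\ref{thm:main} is a minimum of affine functions of $k$.
It is therefore concave and, being positive, log-concave.
Log-concavity fails for general Gorenstein IDP polytopes, as shown by Ferroni~\cite[Theorem~1.4]{Ferroni}.
\end{remark}

The classification in~\cite[Theorem~4.1]{BDS} was not needed above, but it also follows quickly from~\eqref{eqn:key}.

\begin{prop}[Braun, Davis, Solus~\cite{BDS}]
\label{prop:classification}
Let $q=(r^m,s^x)$ with $r<s$.
Then $\Pq$ is reflexive and IDP if and only if $s=1+mr$ and $r\in\{1,x+1\}$.
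\end{prop}

\begin{proof}
The stated conditions imply reflexivity, since they give $N=s(x+1)$ and $r\mid x+1$.
They are equivalent to the pair of equations
\[
s-1=m\,(r\bmod s),\qquad r-1=x\,(s\bmod r)\,,
\]
which say that $a(1/q_j)=1$ whenever $q_j>1$.
So they are necessary by Lemma~\ref{lem:idp}.

Conversely, these equations and reflexivity are all that we used to derive~\eqref{eqn:key} and its counterpart for $c/r$.
It suffices to find, for each nonzero $u\in\Z^n$, a lattice point $p\in\Pq$ whose barycentric coordinates satisfy $\lambda\leq\mu(u)$.
Then $\hgt(u-p)\leq\hgt(u)-1$, and IDP follows by induction from~\eqref{eqn:height} and the fact that $0\in\Pq$.

If some entry $\mu_i(u)$ is at least $1$, take $p=v_i$.
Otherwise $\mu(u)=f(\theta)$ for a nonzero $\theta\in\Theta$.
We treat $\theta=c/s$, the case $\theta=c/r$ being symmetric.
Put $c':=c+1-a(c/s)$.
By~\eqref{eqn:key} we have $1\leq c'\leq c$ and $a(c'/s)=1$, and so
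\[
m\{cr/s\}-m\{c'r/s\}=a(c/s)-a(c'/s)-\frac{c-c'}{s}=(c-c')\Bigl(1-\frac1s\Bigr)\geq0\,.
\]
Hence $\lambda=f(c'/s)$ has sum $1$ and satisfies $\lambda\leq f(c/s)$, as required.
\end{proof}

\section{Future Directions}
\label{sec:future}

Lemmas~\ref{lem:hstar} and~\ref{lem:idp} place no restriction on the support of $q$.
With three or more distinct entries, however, $a(c/q_j)$ can involve several multiplicities at once, and the argument for~\eqref{eqn:key} controls it only modulo their greatest common divisor.
Concavity can also fail.
For example, $q=(1,1,3,3,9,9)$ belongs to the first of the seven families of reflexive IDP vectors with three distinct entries found by Braun, Davis, Hanely, Lane, and Solus~\cite{BDHLS}, and Lemma~\ref{lem:hstar} gives its $h^\ast$-vector as $(1,3,6,7,6,3,1)$.

\begin{question}
For these seven families, or for all reflexive IDP $\Pq$, can unimodality be deduced from Lemma~\ref{lem:hstar} by an elementary description of the values $a(\theta)$?
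\end{question}

\end{document}
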